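\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\an}{{\rm an}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\git}{/\!\!/}
\newcommand{\too}{\longrightarrow}

\begin{document}

\baselineskip=15.5pt

\title[Homotopy type of a GIT quotient]{Homotopy type of a geometric invariant
theoretic quotient over a non-archimedean field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a split connected reductive group over a complete non-archimedean field
of any characteristic. We prove that every good quotient $Y\too Y\git G$ of
quasi-projective schemes, however singular, is a homotopy equivalence of Berkovich
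spaces. It follows that a smooth projective variety $M$ and each of its nonempty GIT
quotients $M\git G$ have homotopy equivalent analytifications.

When the field is algebraically closed, we show that the tempered fundamental
groups of $M$ and $M\git G$ are also isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field complete for a non-archimedean absolute value, which may be
trivial. No restriction is placed on the characteristic of $k$ or of its residue
field. By a variety we mean a quasi-projective $k$--scheme. The Berkovich
analytification of a variety $Z$ is denoted by $Z^\an$.

Let a split connected reductive group $G$ act on a smooth irreducible projective
variety $M$ and on a very ample line bundle over it. Suppose that the semistable locus
$M^{ss}$ is nonempty, and put $X=M\git G$. Biswas, Hogadi and Parameswaran proved that
over an algebraically closed field $M$ and $X$ have the same algebraic fundamental
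group, and that over $\mathbb C$ they have the same topological fundamental group
\cite[Theorem 1.1]{BHP}. One would like to know how much more of the homotopy type of
$M$ passes to $X$. In the complex topology already $\pi_2$ can change, as
${\mathbb P}^1\git{\mathbb G}_m$ is a point. In the non-archimedean topology the
whole homotopy type passes to $X$.

Our results are the following (see Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}).

\begin{theorem}\label{thm0}
Let $G$ be a split connected reductive group over $k$.
\begin{enumerate}
\item If a morphism of varieties $\pi:Y\too Y\git G$ is a good quotient, then
$\pi^\an$ is a homotopy equivalence.

\item For $M$ and $X$ as above, both maps
$$
M^\an\,\longleftarrow\,(M^{ss})^\an\,\too\,X^\an
$$
are homotopy equivalences.

\item If $k$ is algebraically closed, the rational map $M\dasharrow X$ induces an
isomorphism between the tempered fundamental groups.
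\end{enumerate}
\end{theorem}

In the first part nothing is assumed about the singularities of $Y$, the stabilizers,
or the separability of the orbits. That part is proved in a form which is local on the
quotient. As consequences, every fiber of a resolution of a reductive quotient of a
smooth variety has contractible analytification (Corollary \ref{cor1}), and we find the
homotopy type of the moduli spaces of vector bundles on a curve, for every rank and
degree (Corollary \ref{cor2}). We do not treat groups that are not reductive, and except
in Corollary \ref{cor1} we do not treat groups that are not split.

Over $\mathbb C$, Neeman retracted an affine $G$--variety onto the set of minimal vectors
of Kempf and Ness \cite{KN}, \cite{Ne}, and Kraft, Petrie and Randall showed that a
quotient of a contractible affine variety is contractible \cite{KPR}. Non-archimedean
Kempf--Ness theory is due to Burnol and Maculan \cite{Bu}, \cite{Ma}. Maculan describes
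$(Y\git G)^\an$ as a quotient space of $Y^\an$ and proves the continuity of the minimal
norm on the fibers. The closest result on homotopy types is due to Brown and Foster: over
${\mathbb C}(\!(t)\!)$, a rationally connected fibration between smooth projective
varieties is a homotopy equivalence \cite{BF}. Over that field it gives the second part
with $X$ replaced by a smooth projective model. Dual complexes of resolutions are treated
by Kerz and Saito for finite quotients \cite{KS}, and in \cite{dFKX}, \cite{Bk} for
singularities of klt type in characteristic zero, which include reductive quotients
\cite{BGLM}. Lepage proved that the tempered fundamental group of a smooth proper
variety is a birational invariant \cite{Le}.

The proofs in \cite{BF} and \cite{dFKX} rest on resolution of singularities and the
minimal model program. We use neither, nor do we use Luna's slice theorem. The main step
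moves each point along its orbit by a nearest point projection in the building of
$\GL_n$. This replaces the gradient flow used by Neeman.

\section{Acyclic morphisms}

The results of this section and the next will also be applied over complete extensions
of $k$.

For a variety $Z$, the space $Z^\an$ is Hausdorff, locally compact, $\sigma$--compact and
of finite covering dimension \cite[Chapter 3]{Be1}. By theorems of Hrushovski and Loeser it
is locally contractible and has the homotopy type of a finite simplicial complex
\cite[Theorems 14.2.1, 14.4.1]{HL}. If $Z$ is affine, a closed subset of $Z^\an$ on which
a set of generators of $k[Z]$ is bounded is compact. For a morphism $Z'\too Z$, the fiber
over $x\in Z^\an$ is the analytification of $Z'\times_Z{\rm Spec}\,{\mathcal H}(x)$, where
${\mathcal H}(x)$ is the completed residue field.

For a topological space $S$, let $h(S)$ stand for any one of
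$$
H^0(S,\,E)\,,\qquad H^1(S,\,\Pi)\,,\qquad H^i(S,\,A)\,.
$$
Here $E$ is a set, $\Pi$ is a discrete group, $A$ is an abelian group, and cohomology
means sheaf cohomology with constant coefficients. These functors are homotopy invariant.
For a decreasing filtered family of compact Hausdorff spaces $C_j$ they satisfy
\begin{equation}\label{cont}
\varinjlim_j h(C_j)\,=\,h\Big(\bigcap_j C_j\Big)\,.
\end{equation}

Call a continuous map $f:S\too T$ of locally compact Hausdorff spaces \emph{acyclic} if
\begin{equation}\label{stalk}
\varinjlim_{N}\, h(f^{-1}(N))\,=\,h({\rm point})
\end{equation}
for every $h$ and every $t\in T$, where $N$ runs over the neighborhoods of $t$. This says
that $f_*E=E$, that $R^1f_*\Pi$ is trivial, and that $R^if_*A=0$ for $i>0$. By the Leray
spectral sequence and its analogue for torsors, it is equivalent to the bijectivity of
$h(W)\too h(f^{-1}(W))$ for every $h$ and every open $W\subset T$. A morphism of varieties
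is called acyclic if its analytification is so. The condition is local on the target.

\begin{lemma}\label{formal}
Let $g:Z''\too Z'$ and $f:Z'\too Z$ be morphisms of varieties.
\begin{enumerate}
\item If $g$ is acyclic, then $f$ is acyclic if and only if $f\circ g$ is acyclic.
\item If $f$ is acyclic, then $f^\an$ is a homotopy equivalence.
\item If $f$ is proper, then it is acyclic if and only if all the fibers of $f^\an$ are
contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the description by open subsets.

In the second, the condition on $H^0$ shows that $f^\an$ is bijective on connected
components. Take one component. The condition on $H^1$ says that the two fundamental groups
have the same homomorphisms, up to conjugation, to every group. So $f^\an$ is an
isomorphism on $\pi_1$. For a locally constant abelian sheaf $\mathcal F$ on $Z^\an$ we
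have $Rf^\an_*(f^\an)^*{\mathcal F}={\mathcal F}$. Thus $f^\an$ is an isomorphism on
cohomology with all local coefficients. Both spaces have the homotopy type of finite
complexes, so Whitehead's theorem applies.

If $f$ is proper, we may let $N$ in \eqref{stalk} be compact. By \eqref{cont} the limit is
then the value of $h$ on the fiber. The third statement follows by applying the second to
the fiber, regarded as a variety over ${\mathcal H}(x)$.
\end{proof}

\begin{lemma}\label{line}
For any variety $Z$, the projections $Z\times{\mathbb A}^1\too Z$ and
$Z\times{\mathbb G}_m\too Z$ are acyclic.
\end{lemma}

\begin{proof}
We may assume that $Z$ is affine. For $f=\sum a_jT^j\in k[Z][T]$ write
$f(T+S)=\sum f_j(T)S^j$. Let $z\in(Z\times{\mathbb A}^1)^\an$ lie over $x\in Z^\an$. For
$r\geq0$ define points $z_r$ and $\xi(x,r)$ over $x$ by
$$
|f(z_r)|\,=\,\max_j|f_j(z)|\,r^j\,,\qquad |f(\xi(x,r))|\,=\,\max_j|a_j(x)|\,r^j\,.
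$$
They depend continuously on $(z,r)$ and $(x,r)$. We have $z_0=z$, and $z_r=\xi(x,r)$ for
$r\geq|T(z)|$. First move along $z_r$, with $r$ increasing from $0$ to $\max(1,|T(z)|)$.
Then move along $\xi(x,r)$, with $r$ decreasing to $1$. This is a deformation over $Z^\an$
onto the section $\xi(-,1)$, and it preserves the subset $T\neq0$.
\end{proof}

The next lemma is essentially known. Its proof is a form of the inflation homotopy of
\cite[Chapter 10]{HL}; see also \cite[\S~9]{Be3}.

\begin{lemma}\label{open}
The inclusion of a dense open subscheme $U$ in a smooth variety $Z$ is acyclic.
\end{lemma}

\begin{proof}
The question being local, we may assume that $Z={\rm Spec}\,A$ is integral, with
$$
A\,=\,k[x_1,\ldots,x_d,w_1,\ldots,w_m]/(F_1,\ldots,F_m)
$$
and $\det(\partial F_i/\partial w_j)$ invertible in $A$. There is a unique
$k$--homomorphism
$$
A\,\too\,A[[T_1,\ldots,T_d]]\,,\qquad f\,\longmapsto\,\sum_\alpha f_\alpha T^\alpha\,,
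$$
with $x\longmapsto x+T$, $w\longmapsto w+D(T)$ and $D(0)=0$. After multiplication by the
inverse of the Jacobian matrix, the equations $F(x+T,w+D)=0$ take the form $D=\Phi(T,D)$.
Here $\Phi$ is a vector of polynomials over $A$, and each of its monomials
$T^\beta D^\gamma$ has $|\beta|\geq1$ or $|\gamma|\geq2$.

For $z\in Z^\an$ let $c(z)$ be the maximum of $1$ and the absolute values at $z$ of the
coefficients of $\Phi$. Induction on $|\alpha|$ shows that the coefficients of $T^\alpha$
in $D$ have absolute value at most $c(z)^{2|\alpha|-1}$ at $z$. So for each $f\in A$ there
is a continuous function $b$ with $|f_\alpha(z)|\leq b(z)c(z)^{2|\alpha|}$ for all
$\alpha$. Therefore the formula
$$
|f(z_s)|\,=\,\max_\alpha|f_\alpha(z)|\,s^{|\alpha|}\,,\qquad 0\leq s\leq c(z)^{-2}/2\,,
$$
defines a point $z_s\in Z^\an$ depending continuously on $(z,s)$, with $z_0=z$. The series
$\sum f_\alpha(z)T^\alpha$ is the image of $f$ in the completed local ring of
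$Z_{{\mathcal H}(z)}$ at the rational point given by $z$. That ring is flat over $A$, so
the series is nonzero if $f\neq0$. Hence $z_s\in U^\an$ whenever $s>0$.

Let $W\subset Z^\an$ be a $\sigma$--compact open subset. A partition of unity gives a
positive continuous function $r\leq c^{-2}/2$ on $W$ such that $z_s\in W$ for all $z\in W$
and $s\leq r(z)$. The homotopy $(z,t)\longmapsto z_{tr(z)}$ shows that
$W\cap U^\an\too W$ is a homotopy equivalence. Such subsets $W$ form a basis of the
topology, so \eqref{stalk} holds.
\end{proof}

\begin{lemma}\label{finite}
Let $Z'$ and $Z$ be varieties, possibly over different complete fields, such that $Z^\an$
is the quotient of $(Z')^\an$ by a finite group $\Gamma$ of homeomorphisms. If $(Z')^\an$
is contractible, then so is $Z^\an$.
\end{lemma}

\begin{proof}
We use two classical theorems on a finite group acting on a paracompact space of finite
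covering dimension that has the integral \v{C}ech cohomology of a point. By Smith's
theorem, every subgroup of prime power order has a fixed point. By Floyd's theorem, the
quotient again has the integral \v{C}ech cohomology of a point. (See
\cite[Chapter III, \S~7]{Br}, and also \cite{Ol}.)

It remains to show that $Z^\an$ is simply connected. Given a connected covering space of
$Z^\an$, the quotient map $q:(Z')^\an\too Z^\an$ has a lift $q'$ to it. If
$\gamma\in\Gamma$ has a fixed point, then $q'\circ\gamma=q'$ by the uniqueness of lifts.
The elements of prime power order generate $\Gamma$. Hence $q'$ descends to a section of
the covering.
\end{proof}

Lemma \ref{finite} applies to a finite \'etale Galois covering $Z'\too Z$. It also applies
to $Z'=Z_{k'}$ for a finite normal extension $k'/k$, with $\Gamma={\rm Aut}(k'/k)$. A
smooth geometrically rational variety shares a dense open subscheme with an affine space
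over such an extension. So, by the last three lemmas, its analytification is contractible.

Call a smooth connected affine group \emph{split} if it has a Borel subgroup, defined over
the base field, which is a successive extension of copies of ${\mathbb G}_a$ and
${\mathbb G}_m$. For reductive groups this is the usual notion.

\begin{proposition}\label{torsor}
\mbox{}
\begin{enumerate}
\item A torsor $P\too Z$ under a split smooth connected affine group $H$ is acyclic.
\item If $\GL_n$ acts on a nonempty variety $O$, transitively on $O(\overline k)$, then
$O^\an$ is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset H$ be a Borel subgroup as above. The morphism $P/B\too Z$ is projective, and
its fibers are forms of $H/B$. These are smooth and geometrically rational, so the morphism
is acyclic by Lemma \ref{formal}(3). The $B$--torsor $P\too P/B$ is Zariski locally
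trivial, and $B$ is isomorphic as a variety to some ${\mathbb G}_m^a\times{\mathbb A}^b$.
So this torsor is acyclic by Lemma \ref{line}. This proves the first part.

For the second part, let $H$ be the reduced stabilizer of a point of $O(\overline k)$, and
let $H^0$ be its identity component. The orbit map factors as
$$
\GL_n\,\too\,\GL_n/H^0\,\too\,\GL_n/H\,\too\,O_{\overline k}\,.
$$
The first arrow is a torsor under a split group, the second is a finite \'etale Galois
covering, and the third is finite, radicial and surjective. All this descends to a finite
normal extension $k'$ of $k$. Over $k'$ the analytification of $\GL_n$ is contractible.
The same then holds for $\GL_n/H^0$ by the first part, and for $\GL_n/H$ by
Lemma \ref{finite}. The third arrow induces a proper continuous bijection, which is a
homeomorphism. Finally, Lemma \ref{finite} takes us from $O_{k'}$ to $O$.
\end{proof}

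\section{Retracting along the orbits}

In this section $G=\GL_n$ acts on an affine variety $Y$. Let
$$
a\,,\,p\,:\,(G\times Y)^\an\,\too\,Y^\an
$$
be the action and the projection. The map $p$ is open because it is smooth
(\cite[Corollary 3.7.4]{Be2}, \cite[Theorem 9.2.3]{Du}). The \emph{orbit} of $y\in Y^\an$
is $a(p^{-1}(y))$. A subset of $Y^\an$ is \emph{invariant} if it contains the orbit of
each of its points.

Below, $L$ denotes a complete, algebraically closed, nontrivially valued extension of $k$,
and $L^\circ$ is its valuation ring. An element of $Y(L)$ defines a point of $Y^\an$,
which we denote by the same letter, and all points arise in this way. Any two valued
extensions of a complete field embed over it in a third. So the orbit of $y\in Y(L)$
consists of the points $gy$ with $g\in G(L')$ and $L'\supset L$. For the same reason, any
two points of $p^{-1}(y)$ can be written as $(g,y)$ and $(g',y)$ over a single field.

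We first recall Berkovich's homotopy \cite[\S~6.1]{Be1}. For $y\in Y^\an$ and $s\in[0,1]$,
let $\sigma_s(y)\in p^{-1}(y)$ be given by
$$
\sum_\alpha b_\alpha\,(g-{\rm Id})^\alpha\,\longmapsto\,
\max_\alpha|b_\alpha(y)|\,s^{|\alpha|}\,,\qquad b_\alpha\in k[Y]\,,
$$
where the multi-index $\alpha$ refers to the matrix entries. At this point $|g_{ij}|\leq1$
and $|\det g|=1$. The maps $\rho_s=a\circ\sigma_s$ form a homotopy from the identity to
$\rho:=\rho_1$. For $f\in k[Y]$ write
$$
f(gy)\,=\,\det(g)^{-N}\sum_\alpha f_\alpha(y)\,g^\alpha\,.
$$
Then
\begin{equation}\label{rho1}
|f(\rho(y))|\,=\,\max_\alpha|f_\alpha(y)|\,\geq\,|f(y)|\,.
\end{equation}
Right multiplication by an element of $G(L^\circ)$ preserves the Gauss norm on $L[g_{ij}]$.
Therefore
\begin{equation}\label{rho2}
\rho(gy)\,=\,\rho(y)\qquad\text{for }\ g\in G(L^\circ)\,,\ y\in Y(L)\,.
\end{equation}

A \emph{gauge} on $Y$ is a function of the form
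$$
u(y)\,=\,\max_{1\leq i\leq m}c_i\,|f_i(\rho(y))|\,,\qquad f_i\in k[Y]\,,\ c_i>0\,.
$$
A gauge is continuous. It is invariant under $G(L^\circ)$ by \eqref{rho2}, and in
particular $u\circ\rho_s=u$. Each function $\det(g)^{-N}g^\alpha$ is an eigenvector for
right multiplication by diagonal matrices. So by \eqref{rho1}, for fixed $y\in Y(L)$ and
variable diagonal $t$, we have $u(ty)=\max_jb_j|\chi_j(t)|$ for some characters $\chi_j$
and real numbers $b_j\geq0$. Consequently
\begin{equation}\label{convex}
u(ty)\,\leq\,u(y)^{1-1/l}\,u(t^ly)^{1/l}
\end{equation}
for every diagonal $t\in G(L)$ and every integer $l\geq1$.

For $g\in G^\an$ let $\Lambda_j(g)$ be the logarithm of the largest absolute value of a
$j\times j$ minor of $g$. Put $\Lambda_0=0$ and
$$
\lambda_j\,=\,\Lambda_j-\Lambda_{j-1}\,,\qquad \lambda\,=\,(\lambda_1,\ldots,\lambda_n)\,,
\qquad \delta\,=\,\sum_j\lambda_j^2\,.
$$
These functions are continuous, and invariant under left and right multiplication by
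$G(L^\circ)$. We also regard them as functions on $(G\times Y)^\an$. A bound on $\delta(g)$
bounds the entries of $g$ and $\det(g)^{-1}$. So $\{\delta\leq c\}\cap p^{-1}(C)$ is compact
for every real $c$ and every compact $C\subset Y^\an$.

Apply Gaussian elimination to $g\in G(L)$, always choosing an entry of largest absolute
value as the pivot. After a permutation of rows and columns this gives
\begin{equation}\label{ldu}
g\,=\,v_-\,{\rm diag}(d_1,\ldots,d_n)\,v_+\,,\qquad |d_1|\geq\cdots\geq|d_n|\,,
\end{equation}
where $v_-$ and $v_+$ are lower and upper unitriangular with entries in $L^\circ$. Thus
$\lambda_j(g)=\log|d_j|$, and the leading principal minors realize the $\Lambda_j(g)$.

The function $\delta$ is the squared distance from the base point in the space of norms of
Goldman and Iwahori \cite{GI}. The next lemma is a weak form of the inequality of Bruhat
and Tits \cite[\S~3.2]{BT}.

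\begin{lemma}\label{strict}
Let $g,t\in G(L)$ with $t$ diagonal. If $\delta(tg)+\delta(t^{-1}g)\leq2\delta(g)$, then
$t\in G(L^\circ)$.
\end{lemma}

\begin{proof}
After permuting rows and columns we may assume that $g$ has the form \eqref{ldu}. Put
$g_\pm=t^{\pm1}g$. The leading principal minors give
\begin{equation}\label{minors}
\Lambda_j(g_\pm)\,\geq\,\Lambda_j(g)\pm\log|t_1\cdots t_j|\,,
\end{equation}
with equality for $j=n$. So the vector $e=\frac12(\lambda(g_+)+\lambda(g_-))-\lambda(g)$ has
nonnegative partial sums and total sum zero. As the entries of $\lambda(g)$ are
nonincreasing, summation by parts gives $\langle\lambda(g),e\rangle\geq0$. Now
$$
\tfrac12\big(\delta(g_+)+\delta(g_-)\big)-\delta(g)\,=\,
2\langle\lambda(g),e\rangle+|e|^2+\tfrac14|\lambda(g_+)-\lambda(g_-)|^2\,.
$$
The hypothesis therefore forces $\lambda(g_+)=\lambda(g_-)=\lambda(g)$. By \eqref{minors},
$|t_1\cdots t_j|=1$ for all $j$.
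\end{proof}

\begin{proposition}\label{retract}
Let $u$ be a gauge on $Y$, and let $\Omega\subset Y^\an$ be an invariant subset such that
the orbit of every point of $\Omega$ meets $\{u<1\}$. Then the inclusion of
$\Omega_1:=\Omega\cap\{u\leq1\}$ in $\Omega$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $y\in\Omega$ and $r\geq1$ consider the nonempty closed set
$$
E(y,r)\,=\,\{z\in p^{-1}(y)\,\mid\,u(a(z))\leq r\}\,.
$$
By compactness, $\delta$ attains a minimum $m(y,r)$ on it.

Take two points $(g,y)$ and $(g',y)$ of $p^{-1}(y)$, defined over $L$. Multiplying $g$ or
$g'$ on the left by an element of $G(L^\circ)$ does not change the values of $\delta$,
$u\circ a$ or $\rho\circ a$. So, applying \eqref{ldu} to $g'g^{-1}$, we may always assume
that $g'g^{-1}$ is diagonal. As $L$ is algebraically closed, we may then write $g'=t^lg$
with $t$ diagonal, for any given $l\geq1$.

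We first show that $\rho(a(z))$ is the same for all the points $z\in E(y,r)$ at which the
minimum is attained. Let $(g,y)$ and $(t^2g,y)$ be two of them. By \eqref{convex} the point
$(tg,y)$ lies in $E(y,r)$. Hence $\delta(g)+\delta(t^2g)\leq2\delta(tg)$. Lemma \ref{strict}
gives $t\in G(L^\circ)$, and \eqref{rho2} gives the assertion. Denote the common value by
$R(y,r)\in\Omega$. Then
\begin{equation}\label{R}
u(R(y,r))\leq r\,,\qquad\text{and}\qquad R(y,r)=\rho(y)\ \text{ if }\ u(y)\leq r\,.
\end{equation}

Next we show that $m$ is upper semicontinuous on $\Omega\times[1,\infty)$. Let the minimum
on $E(y,r)$ be attained at $(g,y)$, and choose $(g',y)$ with $u(g'y)<1$. Write $g'=t^lg$
as above. Then $u(tgy)<r$ by \eqref{convex}. As $l\too\infty$, the absolute values of the
diagonal entries of $t$ tend to $1$, so $\delta(tg)$ tends to $m(y,r)$. Thus, given
$\varepsilon>0$, there is an $r_0<r$ such that the open set
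$$
\{u\circ a<r_0\}\,\cap\,\{\delta<m(y,r)+\varepsilon\}
$$
meets $p^{-1}(y)$. Since $p$ is open, it meets $p^{-1}(y')$ for all $y'$ near $y$. For such
$y'\in\Omega$, and all $r'\geq1$ with $r'>r_0$, we get $m(y',r')<m(y,r)+\varepsilon$.

We now show that $R$ is continuous. Let $(y_i,r_i)$ be a net converging to $(y,r)$, and
let the minimum on $E(y_i,r_i)$ be attained at $z_i$. Take a compact neighborhood $C$ of
$y$ in $Y^\an$. By semicontinuity, the $z_i$ eventually lie in the compact set
$\{\delta\leq m(y,r)+1\}\cap p^{-1}(C)$. The limit $z$ of any convergent subnet lies in
$E(y,r)$, and $\delta(z)\leq m(y,r)$, again by semicontinuity. So $\rho(a(z))=R(y,r)$.
Thus every subnet of $R(y_i,r_i)=\rho(a(z_i))$ has a further subnet converging to $R(y,r)$,
which proves the continuity.

Consider the homotopy
$$
\Omega\times[0,1]\,\too\,\Omega\,,\qquad (y,s)\,\longmapsto\,R\big(y,\,\max(1,su(y))\big)\,.
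$$
By \eqref{R}, it joins the map $R(-,1):\Omega\too\Omega_1$ to $\rho$, and $R(-,1)$ agrees
with $\rho$ on $\Omega_1$. The homotopy $\rho_s$ joins $\rho$ to the identity and preserves
both $\Omega$ and $\Omega_1$. Hence $R(-,1)$ is a homotopy inverse of the inclusion.
\end{proof}

\section{Homotopy type of the quotient}

Continue with $G=\GL_n$ and $Y$ affine, and let
$$
\pi\,:\,Y\,\too\,Y\git G\,=\,{\rm Spec}\,k[Y]^G
$$
be the quotient. In every characteristic, $\pi$ is surjective, its formation commutes with
field extensions, and each geometric fiber contains a unique closed orbit. That orbit lies
in the closure of every orbit of the fiber \cite[Chapter 3]{New}.

We will use the following observation. If $y,z\in Y(L)$ and $z$ lies in the Zariski closure
of $G_Ly$, then in $Y^\an$ the point $z$ lies in the closure of the orbit of $y$. Indeed,
$G_Ly$ is open and dense in its Zariski closure, and a dense open subscheme has dense
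analytification \cite[Corollary 3.4.5]{Be1}.

The next lemma can also be deduced from \cite{Ma}.

\begin{lemma}\label{bounded}
Let $C\subset(Y\git G)^\an$ be compact. There is a gauge $u$ on $Y$ such that $\{u\leq1\}$
is compact and every orbit in $\pi^{-1}(C)$ meets $\{u<1\}$.
\end{lemma}

\begin{proof}
Embed $Y$ equivariantly as a closed subscheme of a representation $V$. Take a basis
$\{\ell_i\}$ of $V^*$ and put $\|v\|=\max_i|\ell_i(\rho(v))|$. By \eqref{rho1}, this gauge
has compact sublevel sets and is the maximum of the absolute values of finitely many
linear forms. Let $\mu(v)$ be its infimum on the orbit of $v$. As $p$ is open, $\mu$ is
upper semicontinuous. Choose homogeneous generators $f_j$ of $k[V]^G$, of degrees $e_j>0$,
and put $\nu=\max_j|f_j|^{1/e_j}$, with $\nu=0$ if there are no generators. Both $\mu$ and
$\nu$ are constant on orbits and homogeneous of degree one.

If $\nu(v)=0$, then $0$ lies in the closure of the orbit of $v$, so $\mu(v)=0$. Therefore
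$\nu$ has a lower bound $c>0$ on the compact set
$$
S\,=\,\{v\in V^\an\,\mid\,\|v\|=1\,,\ \mu(v)\geq1/2\}\,.
$$
Now let $\mu(v)>0$. Choose $L$ and $g\in G(L)$ with $\|gv\|\leq2\mu(v)$, and $b\in L$ with
$|b|=\|gv\|$. Then $b^{-1}gv\in S$, so $\nu(v)\geq c|b|\geq c\mu(v)$. Hence
$\mu\leq\nu/c$ everywhere. The function $\nu$ is bounded on $\pi^{-1}(C)$, so a small
multiple of $\|\cdot\|$ has the required properties.
\end{proof}

\begin{proposition}\label{gln}
The morphism $\pi:Y\too Y\git\GL_n$ is acyclic.
\end{proposition}

\begin{proof}
Fix $x\in(Y\git G)^\an$, and put $K={\mathcal H}(x)$. Let $F$ be the fiber of $\pi$ over
$x$. It is an affine $K$--variety with an action of $G_K$, and $F^\an=\pi^{-1}(x)$. The
orbits and the map $\rho$ for $F$ are the restrictions of those for $Y$.

Take a compact neighborhood $C$ of $x$ and a gauge $u$ as in Lemma \ref{bounded}. Apply
Proposition \ref{retract} to $\pi^{-1}(N)$ for the compact neighborhoods $N\subset C$ of
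$x$, and also to $\pi^{-1}(x)$. Together with \eqref{cont} this gives
\begin{equation}\label{step1}
\begin{aligned}
\varinjlim_N h(\pi^{-1}(N))\,&=\,\varinjlim_N h\big(\pi^{-1}(N)\cap\{u\leq1\}\big)\\
&=\,h\big(F^\an\cap\{u\leq1\}\big)\,=\,h(F^\an)\,.
\end{aligned}
\end{equation}

The closed orbit in $F_{\overline K}$ is Galois stable, being unique. So it comes from a
closed subset $O\subset F$. With its reduced structure $O$ is a $G_K$--variety, because
$G$ is smooth. Let $\varphi_1,\ldots,\varphi_m$ generate the ideal of $O$. For
$\varepsilon>0$ define a gauge on $F$ by
$$
u_\varepsilon(y)\,=\,\max\Big(u(y)\,,\ \varepsilon^{-1}\max_j|\varphi_j(\rho(y))|\Big)\,.
$$
It agrees with $u$ on $O^\an$, since $\rho$ preserves $O^\an$. By the choice of $u$, there
is a point $z\in O^\an$ with $u_\varepsilon(z)=u(z)<1$. By the observation above, $z$ lies
in the closure of every orbit in $F^\an$. So every such orbit meets $\{u_\varepsilon<1\}$.
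Proposition \ref{retract}, over $K$, shows that the inclusion of the compact set
$F_\varepsilon=\{u_\varepsilon\leq1\}$ in $F^\an$ is a homotopy equivalence.

By the inequality in \eqref{rho1}, the intersection of all the $F_\varepsilon$ is
$O^\an\cap\{u\leq1\}$. Using \eqref{cont}, and then Proposition \ref{retract} for $O^\an$,
we obtain
\begin{equation}\label{step2}
h(F^\an)\,=\,\varinjlim_{\varepsilon\to0}h(F_\varepsilon)\,=\,
h\big(O^\an\cap\{u\leq1\}\big)\,=\,h(O^\an)\,.
\end{equation}
The space $O^\an$ is contractible by Proposition \ref{torsor}(2). All the identifications
in \eqref{step1} and \eqref{step2} are given by restriction, so \eqref{stalk} follows.
\end{proof}

Now let $G$ be any split connected reductive group, and let $\pi:Y\too Y\git G$ be a good
quotient. To prove that $\pi$ is acyclic we may assume that $Y\git G$, and hence $Y$, is
affine. Choose an embedding $G\subset\GL_n$. The variety $\GL_n/G$ is affine \cite{Ri}, and
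therefore so is
\begin{equation}\label{ind}
Y'\,:=\,\GL_n\times^GY\,.
\end{equation}
We have $k[Y']^{\GL_n}=k[Y]^G$, so there is a commutative diagram
$$
\begin{matrix}
\GL_n\times Y&\too&Y'\\
\Big\downarrow&&\Big\downarrow\\
Y&\stackrel{\pi}{\too}&Y\git G
\end{matrix}
$$
in which the right arrow is the quotient by $\GL_n$. That arrow is acyclic by
Proposition \ref{gln}. The upper arrow is a $G$--torsor and the left arrow is a
$\GL_n$--torsor, so both are acyclic by Proposition \ref{torsor}(1). Lemma \ref{formal}
now yields the first main result.

\begin{theorem}\label{thm1}
Let $\pi:Y\too Y\git G$ be a morphism of varieties which is a good quotient by a split
connected reductive group. Then $\pi$ is acyclic. In particular, $\pi^\an$ is a homotopy
equivalence.
\end{theorem}

Take $M$ and $X=M\git G$ as in the introduction. The morphism $M^{ss}\too X$ is a good
quotient, and $M^{ss}$ is a dense open subscheme of the smooth variety $M$. So
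Theorem \ref{thm1} and Lemma \ref{open} give the second.

\begin{theorem}\label{thm2}
The maps $(M^{ss})^\an\too M^\an$ and $(M^{ss})^\an\too X^\an$ are homotopy equivalences.
\end{theorem}

Since acyclicity is a local property, Theorem \ref{thm1} also gives information about the
singularities of the quotient.

\begin{corollary}\label{cor1}
Let the variety $Z$ be a good quotient of a smooth irreducible variety $Y$ by a smooth
reductive group $G$, which need not be connected or split. Then every birational morphism
$\beta:\widetilde Z\too Z$ from a smooth irreducible variety is acyclic. If $\beta$ is
proper, all the fibers of $\beta^\an$ are contractible.
\end{corollary}

\begin{proof}
We may assume that $Z$ is affine. The variety $Y'$ in \eqref{ind} is smooth and
irreducible, and $Z=Y'\git\GL_n$. Let $U\subset Z$ be a dense open subscheme over which
$\beta$ is an isomorphism, and let $U'\subset Y'$ be its inverse image. The morphisms
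$U'\too U$, $U'\too Y'$ and $Y'\too Z$ are acyclic by Theorem \ref{thm1} and
Lemma \ref{open}. Hence $U\too Z$ is acyclic. As $U\too\widetilde Z$ is acyclic too, both
assertions follow from Lemma \ref{formal}.
\end{proof}

\begin{corollary}\label{cor2}
Assume that $k$ is algebraically closed and nontrivially valued. Let $C$ be a smooth
connected projective curve of genus $g\geq2$, and let $\mathcal M$ be the moduli space of
semistable vector bundles on $C$ of rank $r\geq2$ and degree $d$. Then
$\det:{\mathcal M}\too{\rm Pic}^d(C)$ is acyclic, and ${\mathcal M}^\an$ is homotopy
equivalent to $(S^1)^b$, where $b$ is the toric rank of the Jacobian of $C$. The moduli space
of such bundles with a fixed determinant has contractible analytification.
\end{corollary}

\begin{proof}
After tensoring with a line bundle we may assume that $d>r(2g-1)$. Every semistable $E$ is
then globally generated with $H^1(E)=0$. Put $N=d+r(1-g)$. Let $Q$ be the smooth variety of
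quotients ${\mathcal O}_C^N\too E$ such that $E$ is semistable and $k^N\too H^0(E)$ is
bijective. Then $\mathcal M$ is the good quotient $Q\git\GL_N$ \cite[Chapter 5]{New}.

Let $Q_0\subset Q$ be the open subscheme where the first $r-1$ sections are linearly
independent at every point of $C$. By a dimension count it meets every orbit, so it is
dense. A point of $Q_0$ gives an exact sequence
$$
0\,\too\,{\mathcal O}_C^{r-1}\,\too\,E\,\too\,\xi\,\too\,0\,,\qquad \xi\simeq\det E\,.
$$
Fix a Poincar\'e bundle. Let $Q_1\too Q_0$ be the ${\mathbb G}_m$--torsor of isomorphisms
between $\xi$ and the corresponding member of the Poincar\'e family. Then
$Q_1\too{\mathcal M}$ is acyclic.

As $H^0(\xi^{-1})=0$, these extensions have no automorphisms, and they are parametrized by
the vector bundle $B\too{\rm Pic}^d(C)$ with fibers $H^1(\xi^{-1})^{r-1}$. Over the open
subscheme of $B$ where $E$ is semistable, let $B'$ be the vector bundle with fibers
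$H^0(E)^{N-r+1}$. Then $Q_1$ is the open subscheme of $B'$ where these sections complete
the first $r-1$ to a basis. By Lemmas \ref{line} and \ref{open}, the morphism
$Q_1\too{\rm Pic}^d(C)$ is acyclic. Hence $\det$ is acyclic. The analytification of the
Jacobian is homotopy equivalent to $(S^1)^b$ \cite[\S~6.5]{Be1}.

The morphism $Q\too{\rm Pic}^d(C)$ is smooth, because the trace
$H^1({\rm End}\,E)\too H^1({\mathcal O}_C)$ is surjective. So the same argument applies to
one of its fibers, and this proves the last assertion.
\end{proof}

\begin{remark}
Let $A\subset{\mathbb P}^2$ be a Tate elliptic curve, so that $A^\an$ has the homotopy type
of a circle. The quotient $A/\{\pm1\}={\mathbb P}^1$ shows that $G$ has to be connected in
Theorem \ref{thm1}.

In Theorem \ref{thm2} it is not enough for $M$ to be normal. Let $M\subset{\mathbb P}^3$ be
the cone over $A$, and let ${\mathbb G}_m$ act with weights $(1,1,1,-1)$, so that $X=A$.
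The space $M^\an$ is obtained from the analytification of a ruled surface over $A$ by
collapsing a section. The inclusion of that section is a homotopy equivalence. Hence
$H^1(M^\an,{\mathbb Z})=0$, whereas $H^1(X^\an,{\mathbb Z})={\mathbb Z}$.
\end{remark}

\section{The tempered fundamental group}

From now on $k$ is algebraically closed. For a finite group $\Gamma$ acting on a connected,
locally contractible space $S$ with a base point, let $\Delta(S,\Gamma)$ be the fundamental
group of the homotopy quotient $S\times^\Gamma E\Gamma$. It is functorial in the pair
$(S,\Gamma)$, and there is an exact sequence
\begin{equation}\label{ext}
1\,\too\,\pi_1(S)\,\too\,\Delta(S,\Gamma)\,\too\,\Gamma\,\too\,1\,.
\end{equation}
The \emph{tempered fundamental group} of a connected variety $Z$ with base point
$z_0\in Z(k)$ is the prodiscrete group
\begin{equation}\label{temp}
\pi_1^{\rm temp}(Z,\,z_0)\,=\,\varprojlim_{Z'}\,\Delta\big((Z')^\an,\,{\rm Gal}(Z'/Z)\big)\,,
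\end{equation}
where $Z'$ runs over the pointed connected finite \'etale Galois coverings of $Z$. The term
for $Z'$ is the Galois group, over $Z^\an$, of the universal topological covering of
$(Z')^\an$. So for a smooth variety over a $p$--adic field this is the group introduced by
Andr\'e (\cite[Chapter III, \S~2.1]{An}, \cite{Le}). In general we take \eqref{temp} as the
definition.

Let $M$ and $X$ be as in the introduction. Fix $m_0\in M^{ss}(k)$, with image $x_0\in X(k)$.
The rational map $M\dasharrow X$ is defined outside a closed subset of codimension at least
two. So, by purity of the branch locus, for a finite \'etale covering $X'\too X$ the
pullback
$$
Y\,:=\,M^{ss}\times_XX'
$$
extends uniquely to a finite \'etale covering $M'$ of $M$. According to
\cite[Theorem 1.1(1)]{BHP}, the functor $X'\longmapsto M'$ is an equivalence between the
categories of finite \'etale coverings of $X$ and of $M$. In particular, it identifies the
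index categories in \eqref{temp} for $(X,x_0)$ and $(M,m_0)$, together with their Galois
groups.

Let $X'$ be pointed, connected and Galois with group $\Gamma$. The group $G$ acts on $Y$
through the first factor. The projection $Y\too X'$ is a good quotient, because taking
invariants commutes with flat base change. Also, $Y$ is a dense open subscheme of the smooth
variety $M'$. By Theorem \ref{thm1} and Lemma \ref{open}, the $\Gamma$--equivariant maps
$$
(M')^\an\,\longleftarrow\,Y^\an\,\too\,(X')^\an
$$
are homotopy equivalences. In view of \eqref{ext} they induce isomorphisms
$$
\Delta((M')^\an,\Gamma)\,\stackrel{\sim}{\longleftarrow}\,\Delta(Y^\an,\Gamma)\,
\stackrel{\sim}{\too}\,\Delta((X')^\an,\Gamma)\,.
$$
These are compatible with morphisms of pointed coverings. Passing to the limit, we obtain
the last main result.

\begin{theorem}\label{thm3}
The rational map $M\dasharrow M\git G$ induces an isomorphism of topological groups
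$$
\pi_1^{\rm temp}(M,\,m_0)\,\too\,\pi_1^{\rm temp}(M\git G,\,x_0)\,.
$$
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm2} works for any smooth variety with a dense open subscheme
that has a quasi-projective good quotient. Theorem \ref{thm3} does not extend to that
generality. For example, ${\mathbb G}_m^\an$ is contractible, like the quotient of
${\mathbb G}_m$ by itself, but the Kummer coverings show that its tempered fundamental
group is nontrivial.
\end{remark}

\end{document}
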